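# A Short Proof of Tight Lipschitz Hardness for Mean Field Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Sellke proved that overlap concentrated algorithms cannot optimize a spherical or Ising mixed even $p$-spin Hamiltonian beyond the value $\mathsf{ALG}$ of an extended Parisi formula. This class contains every algorithm that is suitably Lipschitz in the disorder. We give a short proof of their theorem, which treats the sphere and the cube together and is valid in every dimension.

One application of the Sudakov–Fernique inequality replaces a whole tree of correlated Hamiltonians by a tree of linear ones. A random coordinate of the linear maximizer, read along a random path in the tree, is a real martingale. Itô's formula bounds its payoff by the Parisi functional. The argument needs neither Ruelle cascades nor uniform concentration.

## 1 Introduction

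For many random non-convex functions, the best known efficient algorithms stop well short of the maximum. Mean field spin glasses are among the few examples where this stopping point has been matched exactly by an impossibility theorem for a broad class of algorithms. That theorem is due to Huang and Sellke [HS21]. This paper gives a much shorter proof of it.

The model is as follows. For even $p\ge2$, let $\mathbf G^{(p)}\in(\mathbb R^N)^{\otimes p}$ be independent tensors of i.i.d. standard Gaussians. Fix $h\ge0$ and $\gamma_p\ge0$ with $\sum_p2^p\gamma_p^2<\infty$. With $\mathbf h=(h,\dots,h)$, set

$$
H_N(\sigma)=\langle \mathbf h,\sigma\rangle+\widetilde H_N(\sigma),\qquad 
\widetilde H_N(\sigma)=\sum_{p\text{ even}}\frac{\gamma_p}{N^{(p-1)/2}}\langle \mathbf G^{(p)},\sigma^{\otimes p}\rangle .
$$

Writing $\xi(x)=\sum_p\gamma_p^2x^p$ and $R(\sigma,\rho)=\langle\sigma,\rho\rangle/N$, we have

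$$
\mathbb E\,\widetilde H_N(\sigma)\widetilde H_N(\rho)=N\xi(R(\sigma,\rho)).
$$

The state space $\mathcal X_N$ is the ball $B_N=\{\sigma:\|\sigma\|_2^2\le N\}$ in the *spherical* case and the cube $C_N=[-1,1]^N$ in the *Ising* case. An *algorithm* is a measurable map $\mathcal A$ from the disorder coefficients $(\mathbf G^{(p)})_p$ to $\mathcal X_N$. We write its output as $\mathcal A(H_N)$.

### 1.1 $\mathsf{ALG}$ and the Parisi Functional

Let $\mathscr L$ be the set of right-continuous $\zeta:[0,1)\to[0,\infty)$ such that $\xi''\zeta$ is integrable and has bounded variation on $[0,t]$ for every $t<1$. For $\zeta\in\mathscr L$, let $\Phi_\zeta$ solve the Parisi PDE

$$
\partial_t\Phi+\tfrac12\xi''(t)\left(\partial_{xx}\Phi+\zeta(t)(\partial_x\Phi)^2\right)=0 \tag{1.1}
$$

with $\Phi_\zeta(1,x)=|x|$. Its construction is recalled in Subsection 5.1. Define

$$
\mathsf P^{\rm Is}(\zeta)=\Phi_\zeta(0,h)-\frac12\int_0^1t\,\xi''(t)\zeta(t)\,dt,\qquad 
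\mathsf{ALG}^{\rm Is}=\inf_{\zeta\in\mathscr L}\mathsf P^{\rm Is}(\zeta).
$$

The infimum over nondecreasing $\zeta$ is the limiting maximum of $H_N/N$ on $\{-1,1\}^N$ [AC17]. The infimum over all of $\mathscr L$ was introduced in [AMS21]. When it is attained, message passing algorithms reach it [Mon19, AMS21, Sel24]. The spherical analogue $\mathsf{ALG}^{\rm Sp}$ is defined in Subsection 2.2, and $\mathsf{ALG}$ denotes whichever value matches $\mathcal X_N$.

Call $\mathcal A$ *$\tau$-Lipschitz* if it is so for the $\ell^2$ distances on disorder coefficients and on $\mathcal X_N$.

**Theorem 1** ([HS21]). *For all $\tau,\varepsilon>0$ there is $c=c(\xi,h,\varepsilon,\tau)>0$ such that, for all large $N$, every $\tau$-Lipschitz algorithm satisfies*

$$
\mathbb P\big[H_N(\mathcal A(H_N))/N\ge \mathsf{ALG}+\varepsilon\big]\le e^{-cN}.
$$

This is a special case of the main result, Theorem 2, which assumes only that overlaps of outputs concentrate.

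### 1.2 The Branching Overlap Gap Property by Gaussian Comparison

The overlap gap property (OGP) of Gamarnik and Sudan [GS14] rules out stable algorithms by showing that they would produce an arrangement of solutions that does not exist. In the *branching OGP* of [HS21], one runs the algorithm on correlated Hamiltonians indexed by the leaves of a tree. The outputs then have prescribed ultrametric overlaps. We keep this reduction. The difficulty is to show that such an arrangement has average energy at most $\mathsf{ALG}+\varepsilon$, and we do this in three steps.

1. **Linearize (Lemma 4.1).** The prescribed overlaps and the convexity of $\xi$ let us compare all the Hamiltonians at once with linear ones. The coefficients of the linear Hamiltonians form a branching random walk.
2. **Follow a random path (Lemma 5.3).** Average the linear maximizer over subtrees, and read one random coordinate along a random path. This gives a martingale $M$, and the overlap constraints say that $\mathbb EM_t^2\ge t$ up to a small error. If the tree branches widely, a Brownian motion $W$ can steer the path so that the linear coefficient along it is close to $W$. The energy is then about $\mathbb E[M_1(h+W_{\xi'(1)})]$.
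3. **Dualize (Lemma 5.2).** By Itô's formula, this expectation is at most the Parisi functional at any $\zeta\ge0$, again up to a small error.

The first step is only a replica symmetric bound. The order parameter $\zeta$ appears in the last step, as a Lagrange multiplier for the constraints $\mathbb EM_t^2\ge t$. Each time $t$ has its own constraint, so $\zeta$ need not be monotone.

### 1.3 Related Work

The proof in [HS21] runs Guerra's replica symmetry breaking interpolation [Gue03] on the tree of replicas. It evaluates the resulting Ruelle cascades by matrix Gaussian integrals on the sphere and by a many-dimensional Parisi PDE on the cube, and then passes to zero temperature. It also recenters the replicas at $\mathbb E\mathcal A(H_N)$ and extends interior outputs to the boundary along Hessian eigenvectors. None of these steps occurs here.

Huang and Sellke later gave a simpler proof for spherical models [HS23]. It applies Subag's uniform concentration idea [Sub18] one level of the tree at a time, and then solves a variational problem over the correlation schedule. It covers odd and multi-species spherical models, which our argument does not cover in general, but it does not treat the cube. Montanari and Subag [MS26] use the same strategy for random polynomial equations. Huang, Sellke and Sun [HSS26] bring stochastic control into the branching OGP for spherical and Ising perceptrons. Our proof needs no uniform concentration, no level-by-level energy estimate, and no optimization over the schedule.

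Several ingredients below are not new.

- Section 3 is the reduction of [HS21], with its extension and recentering steps removed. We include the proofs.
- Lemma 4.1 is a zero-temperature form of Guerra's replica symmetric bound [Gue01]. Interpolation bounds for replicas with constrained overlaps appear in [PT07].
- Subtree averages of replicas are used in [Sub18, HS23, MS26].
- Lemma 5.2 is the easy half of the control representation of the Parisi PDE [AC15, JT16], in the form of the duality used in [AMS21]. For related martingale formulas, see [Mou23, Mou25, CGKLM26].

What we believe to be new is that a single replica symmetric comparison for the whole tree already yields $\mathsf{ALG}$, together with the random path argument that shows this.

## 2 The Energy of Overlap Concentrated Algorithms

### 2.1 Overlap Concentrated Algorithms

For $p\in[0,1]$, two copies $H_N^1,H_N^2$ of $H_N$ are *$p$-correlated* if their coefficients are $\sqrt p\,\mathbf G^0+\sqrt{1-p}\,\mathbf G^i$ for $i=1,2$. Here $\mathbf G^0,\mathbf G^1,\mathbf G^2$ are independent copies of the disorder.

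**Definition 2.1.** An algorithm $\mathcal A$ is *$(\lambda,\nu)$ overlap concentrated* if, for every $p\in[0,1]$ and $p$-correlated $H_N^1,H_N^2$,

$$
\mathbb P\Big[\big|R(\mathcal A(H_N^1),\mathcal A(H_N^2))-\mathbb E R(\mathcal A(H_N^1),\mathcal A(H_N^2))\big|\ge\lambda\Big]\le\nu .
$$

### 2.2 The Spherical Parisi Functional

For $\zeta\in\mathscr L$ and $B>\int_0^1\xi''\zeta$, put $B_\zeta(t)=B-\int_t^1\xi''\zeta$ and

$$
\mathsf P^{\rm Sp}(B,\zeta)=\frac12\left[\frac{h^2}{B_\zeta(0)}+\int_0^1\left(\frac{\xi''(t)}{B_\zeta(t)}+B_\zeta(t)\right)dt\right].
$$

Then $\mathsf{ALG}^{\rm Sp}$ is the infimum of $\mathsf P^{\rm Sp}$ over all such pairs $(B,\zeta)$.

### 2.3 Main Result

**Theorem 2 (Main Result).** *Fix a spherical or Ising mixed even model $(\xi,h)$ and $\varepsilon>0$. There are $\lambda\in(0,1]$ and $c>0$, depending only on $\xi,h,\varepsilon$, with the following property. For all $N\ge1$ and $\nu\in[0,1]$, every $(\lambda,\nu)$ overlap concentrated algorithm with values in $\mathcal X_N$ satisfies*

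$$
\mathbb P\big[H_N(\mathcal A(H_N))/N\ge\mathsf{ALG}+\varepsilon\big]\le e^{-cN}+3\nu^c .
$$

The main theorem of [HS21] asserts the bound $e^{-cN}+3(\nu/\lambda)^c$ for $N\ge N_0$. It follows from Theorem 2 because $\lambda\le1$.

### 2.4 Notation and Preliminaries

We write $\|\sigma\|_N^2=R(\sigma,\sigma)$. If $\xi\equiv0$, then $H_N/N\le h=\mathsf{ALG}$ and there is nothing to prove. So we assume $\kappa:=\xi''(1)>0$. Since $\xi$ is even with nonnegative coefficients,

$$
0\le\xi''\le\kappa\ \text{ on }[-1,1],\qquad \xi'(0)=0,\qquad \xi(1)\le\xi'(1)\le\kappa .
$$

As usual, the summability of the $\gamma_p$ makes $H_N$ almost surely continuous on $B_N$.

We use two classical inequalities. Let $X,Y$ be Gaussian processes, not necessarily centered, with continuous paths on a nonempty compact metric space.

- **Sudakov–Fernique** [AT07, Theorem 2.2.3]. If $\mathbb EX_s=\mathbb EY_s$ and $\operatorname{Var}(X_s-X_t)\le\operatorname{Var}(Y_s-Y_t)$ for all $s,t$, then $\mathbb E\max X\le\mathbb E\max Y$.
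- **Gaussian concentration** [Led01]. An $\ell$-Lipschitz function $F$ of a standard Gaussian vector satisfies $\mathbb P[F\ge\mathbb EF+r]\le e^{-r^2/(2\ell^2)}$ for $r\ge0$. The same bound holds for $F=\max X$ with $\ell^2=\max_t\operatorname{Var}X_t$ (the Borell–TIS inequality).

**Organization.** Section 3 states the branching OGP as Proposition 3.2 and deduces Theorem 2 from it. Sections 4 and 5 prove that proposition. Section 6 deduces Theorem 1.

## 3 Proof of the Impossibility Result

### 3.1 The Correlation Function

Given $\mathcal A$, let $\chi(p)=\mathbb ER(\mathcal A(H_N^1),\mathcal A(H_N^2))$ for $p$-correlated $H_N^1,H_N^2$.

**Lemma 3.1.** *The function $\chi$ is continuous and nondecreasing, with values in $[0,1]$.*

*Proof.* Expand each coordinate of $\mathcal A$ in the orthonormal Hermite basis of the disorder. Under $p$-correlation, distinct basis elements are uncorrelated, and an element of degree $j$ has correlation $p^j$ with itself. Hence $\chi(p)=\sum_{j\ge0}\chi_jp^j$, where $\chi_j\ge0$ and $\sum_j\chi_j=\mathbb E\|\mathcal A(H_N)\|_N^2\le1$. ∎

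### 3.2 A Tree of Correlated Hamiltonians

Fix integers $D,k\ge1$, and consider the $k$-ary tree of depth $D$. Its depth $d$ vertices are the words in $[k]^d$, and its leaf set $\mathbb L=[k]^D$ has size $K=k^D$. For leaves $u,v$, let $u|d$ be the ancestor of $u$ at depth $d$, and let $u\wedge v$ be the depth of their last common ancestor.

Fix also sequences

$$
0=p_0\le\dots\le p_D=1,\qquad 0\le q_0\le\dots\le q_D\le1,\qquad q_d-q_{d-1}\le1/D. \tag{3.1}
$$

Attach an independent copy $\widetilde H_N^{[w]}$ of $\widetilde H_N$ to each non-root vertex $w$. For $u\in\mathbb L$, set

$$
H_N^u(\sigma)=\langle\mathbf h,\sigma\rangle+\sum_{d=1}^D\sqrt{p_d-p_{d-1}}\;\widetilde H_N^{[u|d]}(\sigma).
$$

Then $H_N^u$ and $H_N^v$ are $p_{u\wedge v}$-correlated copies of $H_N$. For $\vec\sigma=(\sigma^u)_{u\in\mathbb L}$ and $\lambda>0$, define the average energy and the constraint set

$$
\mathcal H_N(\vec\sigma)=\frac1{KN}\sum_{u\in\mathbb L}H_N^u(\sigma^u),\qquad
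\mathcal Q=\Big\{\vec\sigma\in\mathcal X_N^{\mathbb L}:\ |R(\sigma^u,\sigma^v)-q_{u\wedge v}|\le\lambda\ \text{ for all }u,v\Big\}.
$$

The set $\mathcal Q$ is compact. A maximum over the empty set is $-\infty$.

**Proposition 3.2 (Branching OGP).** *For every $\varepsilon>0$ there are $D,k$ and $\lambda\in(0,1]$, depending only on $\xi,h,\varepsilon$, such that for all $N\ge1$ and all sequences satisfying (3.1),*

$$
\mathbb E\max_{\mathcal Q}\mathcal H_N\le\mathsf{ALG}+\varepsilon/2 .
$$

### 3.3 Completion of the Proof

*Proof of Theorem 2.* Take $D,k,\lambda$ from Proposition 3.2, and let $\mathcal A$ be $(\lambda,\nu)$ overlap concentrated. Put

$$
q_d=\chi(0)+\frac dD\big(\chi(1)-\chi(0)\big).
$$

Let $p_d=\min\{p:\chi(p)=q_d\}$ for $d<D$, and let $p_D=1$. By Lemma 3.1 these sequences are well defined, satisfy (3.1), and have $\chi(p_d)=q_d$ for all $d$.

Set $\sigma^u=\mathcal A(H_N^u)$. Say that $u$ *succeeds* if $H_N^u(\sigma^u)/N\ge\mathsf{ALG}+\varepsilon$, and let $\alpha$ be the probability of this event. We estimate three probabilities.

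**(a) All leaves succeed with probability at least $\alpha^K$.** Let $P_d$ be the probability that all leaves below a given depth $d$ vertex succeed, so $P_D=\alpha$. Fix a vertex $w$ of depth $d-1$, and condition on the Hamiltonians attached to $w$ and its ancestors. The corresponding events for the $k$ children of $w$ are then independent, with a common conditional probability $\pi$. By Jensen's inequality,

$$
P_{d-1}=\mathbb E\pi^k\ge(\mathbb E\pi)^k=P_d^k .
$$

Hence $P_0\ge\alpha^K$.

**(b) $\mathbb P[\vec\sigma\notin\mathcal Q]\le K^2\nu$.** Indeed $\mathbb ER(\sigma^u,\sigma^v)=\chi(p_{u\wedge v})=q_{u\wedge v}$, so this is a union bound over pairs of leaves.

**(c) $\mathbb P[\max_{\mathcal Q}\mathcal H_N\ge\mathsf{ALG}+\varepsilon]\le e^{-\varepsilon^2N/(8\kappa)}$.** Each value of $\mathcal H_N$ has variance at most $\xi(1)/N\le\kappa/N$. So this follows from Proposition 3.2 and Borell–TIS.

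If all leaves succeed and $\vec\sigma\in\mathcal Q$, then the event in (c) occurs. Therefore

$$
\alpha^K\le e^{-\varepsilon^2N/(8\kappa)}+K^2\nu .
$$

Take $K$-th roots, using $(x+y)^{1/K}\le x^{1/K}+y^{1/K}$ and $K^{2/K}\le e^{2/e}<3$. This proves the theorem with $c=K^{-1}\min(1,\varepsilon^2/(8\kappa))$. ∎

## 4 Comparison with a Linear Hamiltonian

From now on we may assume that $\mathcal Q$ is nonempty. Put $s_d=p_d\,\xi'(q_d)$. Then

$$
0=s_0\le s_1\le\dots\le s_D,\qquad s_d\le\xi'(q_d)\le\kappa. \tag{4.1}
$$

Attach an independent standard Gaussian vector $g^{[w]}\in\mathbb R^N$ to each non-root vertex $w$, and define

$$
g^u=\sum_{d=1}^D\sqrt{s_d-s_{d-1}}\;g^{[u|d]},\qquad 
\mathcal G_N(\vec\sigma)=\frac1K\sum_{u\in\mathbb L}R(\mathbf h+g^u,\sigma^u).
$$

Thus $\mathbb E\,g_i^ug_j^v=s_{u\wedge v}\mathbf 1\{i=j\}$.

**Lemma 4.1.** *If $K\lambda\le1$, then*

$$
\mathbb E\max_{\mathcal Q}\mathcal H_N\le\mathbb E\max_{\mathcal Q}\mathcal G_N+2\sqrt{\kappa K\lambda}.
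$$

*Proof.* Let $y^u\in\mathbb R^N$ and $z_{uv}\in\mathbb R$, for $u,v\in\mathbb L$, be further independent standard Gaussians. We compare $X=KN\mathcal H_N$ with

$$
Y(\vec\sigma)=KN\mathcal G_N(\vec\sigma)+\sqrt{\kappa K\lambda}\sum_u\langle y^u,\sigma^u\rangle+\sqrt{\kappa N}\sum_{u,v}z_{uv}\big(R(\sigma^u,\sigma^v)-q_{u\wedge v}\big).
$$

The last two terms serve only to absorb the tolerance $\lambda$. The processes $X$ and $Y$ have the same mean.

Fix $\vec\sigma,\vec\rho\in\mathcal Q$ and let $\Delta^u=\sigma^u-\rho^u$. For a pair of leaves $(u,v)$, which we suppress from the notation, write

$$
a=R(\sigma^u,\sigma^v),\quad a'=R(\rho^u,\rho^v),\quad b=R(\sigma^u,\rho^v),\quad b'=R(\rho^u,\sigma^v).
$$

Also write $\bar a=(a+a')/2$ and $r=a+a'-b-b'=R(\Delta^u,\Delta^v)$. Then

$$
\frac1N\operatorname{Var}\big(X(\vec\sigma)-X(\vec\rho)\big)=\sum_{u,v}p_{u\wedge v}\big[\xi(a)+\xi(a')-\xi(b)-\xi(b')\big], \tag{4.2}
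$$

$$
\frac1N\operatorname{Var}\big(Y(\vec\sigma)-Y(\vec\rho)\big)=\sum_{u,v}s_{u\wedge v}\,r+\kappa K\lambda\sum_u\|\Delta^u\|_N^2+\kappa\sum_{u,v}(a-a')^2. \tag{4.3}
$$

Expand $\xi$ at $\bar a$. Since $0\le\xi''\le\kappa$ on $[-1,1]$,

$$
\xi(b)+\xi(b')\ge2\xi(\bar a)-\xi'(\bar a)\,r,\qquad 
\xi(a)+\xi(a')\le2\xi(\bar a)+\tfrac\kappa4(a-a')^2 .
$$

Moreover $|\bar a-q_{u\wedge v}|\le\lambda$ and $|r|\le\frac12(\|\Delta^u\|_N^2+\|\Delta^v\|_N^2)$. So the bracket in (4.2) is at most

$$
\xi'(q_{u\wedge v})\,r+\tfrac{\kappa\lambda}2\big(\|\Delta^u\|_N^2+\|\Delta^v\|_N^2\big)+\tfrac\kappa4(a-a')^2 .
$$

Multiply by $p_{u\wedge v}\in[0,1]$ and sum over $u,v$. This shows that (4.2) is at most (4.3). By Sudakov–Fernique, $\mathbb E\max_{\mathcal Q}X\le\mathbb E\max_{\mathcal Q}Y$.

Finally, on $\mathcal Q$ the last two terms of $Y$ are at most

$$
\sqrt{\kappa K\lambda N}\sum_u\|y^u\|_2+\sqrt{\kappa N}\,\lambda\sum_{u,v}|z_{uv}|.
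$$

The mean of this quantity is at most $KN\big(\sqrt{\kappa K\lambda}+K\lambda\sqrt{\kappa/N}\big)\le2KN\sqrt{\kappa K\lambda}$. ∎

## 5 Overlap-Constrained Upper Bound on the Linear Hamiltonian

### 5.1 Properties of the Parisi PDE

A *step function* is a nonnegative function that is constant on each of finitely many intervals $[t_1,t_2)$ partitioning $[0,1)$. Step functions lie in $\mathscr L$ and are dense in it for the norm $\int_0^1\xi''|\zeta|$.

In the Ising case, $\Phi_\zeta$ is given for step functions by the Cole–Hopf formula. On a step $[t_1,t_2)$ where $\zeta=z$,

$$
\Phi_\zeta(t,x)=\frac1z\log\mathbb E\exp\Big(z\,\Phi_\zeta\big(t_2,\,x+\sqrt{\xi'(t_2)-\xi'(t)}\,Z\big)\Big),\qquad Z\sim\mathcal N(0,1),
$$

with the plain expectation when $z=0$. The definition extends to $\mathscr L$ by continuity, through the bound

$$
\|\Phi_{\zeta_1}-\Phi_{\zeta_2}\|_\infty\le\int_0^1\xi''|\zeta_1-\zeta_2|
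$$

of [AMS21, Proposition 6.1]. So $\mathsf P^{\rm Is}$ is continuous in the norm above. So is $\mathsf P^{\rm Sp}(B,\cdot)$, because $B_\zeta$ varies continuously in the uniform norm and $B_\zeta\ge B_\zeta(0)>0$. In both cases, then, **$\mathsf{ALG}$ is an infimum over step functions.**

Fix a step function $\zeta$, and in the spherical case fix $B>\int_0^1\xi''\zeta$. Write $\mathsf P$ for the value of the Parisi functional at these parameters. Let $\Phi=\Phi_\zeta$ in the Ising case, and in the spherical case let

$$
\Phi(t,x)=\frac{x^2}{2B_\zeta(t)}+\frac B2+\frac12\int_t^1\frac{\xi''(q)}{B_\zeta(q)}\,dq .
$$

In both cases $\Phi$ is continuous on $[0,1]\times\mathbb R$. On each step it is smooth, solves (1.1), and satisfies $|\partial_x\Phi|\le C(1+|x|)$ for a constant $C$. Furthermore,

$$
\mathsf P=\Phi(0,h)-\frac12\int_0^1t\,\xi''(t)\zeta(t)\,dt. \tag{5.1}
$$

In the Ising case the regularity is read off from the Cole–Hopf formula, which preserves $1$-Lipschitz functions, and (5.1) is the definition. In the spherical case, (1.1) follows from $B_\zeta'=\xi''\zeta$, and (5.1) follows from $\int_0^1B_\zeta=B-\int_0^1t\,\xi''\zeta$.

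### 5.2 A Martingale Inequality

Let $W$ be a standard Brownian motion with respect to a filtration $(\mathcal F_s)_{s\ge0}$.

**Definition 5.1.** Let $(M_t)_{t\in[0,1]}$ be a bounded real martingale in its own filtration, which is right-continuous and changes value only at finitely many deterministic times. It is *$\delta$-admissible* if:

1. $M_t$ is $\mathcal F_{\xi'(t)}$-measurable for all $t$;
2. $\mathbb EM_t^2\ge t-\delta$ for all $t$;
3. $|M_1|\le1$ in the Ising case, and $\mathbb EM_1^2\le1$ in the spherical case.

**Lemma 5.2.** *If $M$ is $\delta$-admissible, then*

$$
\mathbb E\big[M_1(h+W_{\xi'(1)})\big]\le\mathsf P+\frac\delta2\int_0^1\xi''\zeta .
$$

*Proof.* Define

$$
X_t=h+W_{\xi'(t)}+\int_0^t\xi''(q)\zeta(q)M_q\,dq,\qquad 
\Gamma=\int_0^1\xi''(t)\zeta(t)\,\mathbb EM_t^2\,dt .
$$

By condition 1, $X$ is adapted to $(\mathcal F_{\xi'(t)})_t$. By Itô's formula and (1.1), on each step the drift of $\Phi(t,X_t)$ is

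$$
\xi''\zeta\Big(M_t\,\partial_x\Phi-\tfrac12(\partial_x\Phi)^2\Big)\le\tfrac12\xi''\zeta M_t^2 .
$$

Since $\sup_t|X_t|\in L^2$ and $\partial_x\Phi$ grows at most linearly, the stochastic integral has mean zero. Dominated convergence lets us pass to the right endpoint of each step. Summing over the steps gives

$$
\mathbb E\Phi(1,X_1)\le\Phi(0,h)+\Gamma/2 .
$$

Next, $\Phi(1,x)$ equals $|x|$ in the Ising case and $\frac{x^2}{2B}+\frac B2$ in the spherical case. So condition 3 gives $\mathbb E[M_1X_1]\le\mathbb E\Phi(1,X_1)$. In the spherical case this uses $M_1X_1\le\frac{X_1^2}{2B}+\frac{BM_1^2}2$. As $M$ is a martingale, $\mathbb E[M_1M_t]=\mathbb EM_t^2$, and therefore

$$
\mathbb E[M_1X_1]=\mathbb E\big[M_1(h+W_{\xi'(1)})\big]+\Gamma .
$$

Combining these facts, $\mathbb E[M_1(h+W_{\xi'(1)})]\le\Phi(0,h)-\Gamma/2$. Condition 2 and (5.1) finish the proof. ∎

Taking $M\equiv1$ shows in passing that $\mathsf{ALG}\ge h$, so $\mathsf{ALG}$ is finite.

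### 5.3 From the Tree to a Martingale

Let $\Psi$ be the standard normal distribution function, and let $Z,G_1,G_2,\dots$ be i.i.d. standard Gaussians. Let $G^{(k)}$ be the $\lceil k\Psi(Z)\rceil$-th smallest of $G_1,\dots,G_k$. Then

$$
\omega_k:=\|G^{(k)}-Z\|_{L^2}\longrightarrow0\qquad\text{as }k\to\infty. \tag{5.2}
$$

Indeed, $G^{(k)}\to Z$ almost surely by the Glivenko–Cantelli theorem. The rank $\lceil k\Psi(Z)\rceil$ is uniform and independent of the sample, so $G^{(k)}$ is itself standard Gaussian. Its fourth moments are thus bounded, and the convergence holds in $L^2$.

**Lemma 5.3.** *On some filtered probability space there are a Brownian motion $W$ and a $(D^{-1}+\lambda)$-admissible $M$ such that*

$$
\mathbb E\max_{\mathcal Q}\mathcal G_N\le\mathbb E\big[M_1(h+W_{\xi'(1)})\big]+\sqrt{\kappa D}\,\omega_k .
$$

*Proof.* Write $g$ for the whole family $(g^{[w]})_w$. Let $\vec\sigma=\vec\sigma(g)$ be the lexicographically first maximizer of $\mathcal G_N$ on $\mathcal Q$. For a vertex $w$, let $\bar\sigma^w$ be the average of $\sigma^u$ over the leaves $u$ below $w$. If $w$ has depth $d$, any two of these leaves have $u\wedge v\ge d$. Averaging the overlap constraints over such pairs gives

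$$
\|\bar\sigma^w\|_N^2\ge q_d-\lambda. \tag{5.3}
$$

**The path.** Take a uniform coordinate $I\in[N]$, a Brownian motion $W$, standard Gaussians $Z'_1,\dots,Z'_D$, and a uniform $V\in[0,1]$. These are all independent of each other and of $g$. Let $\mathcal F_s$ be generated by $g,I,Z',V$ and $(W_r)_{r\le s}$. Then $W$ is an $(\mathcal F_s)$-Brownian motion. Set

$$
Z_d=\frac{W_{s_d}-W_{s_{d-1}}}{\sqrt{s_d-s_{d-1}}}\quad\text{if }s_d>s_{d-1},\qquad Z_d=Z_d'\quad\text{otherwise}.
$$

The $Z_d$ are i.i.d. standard Gaussians, independent of $(g,I,V)$, and $W_{s_D}=\sum_d\sqrt{s_d-s_{d-1}}\,Z_d$.

Let $U_0$ be the root. Given $U_{d-1}$, list its $k$ children $w$ in increasing order of $g_I^{[w]}$. Let $U_d$ be the child in position $\lceil k\Psi(Z_d)\rceil$. This path has two properties.

- Conditionally on $(g,I)$, the positions are i.i.d. uniform in $[k]$. So the path moves to a uniformly random child at every step.
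- The pair $(I,U_{d-1})$ is independent of $Z_d$ and of the vectors attached at depth $d$. So $(g_I^{[U_d]},Z_d)$ has the law of $(G^{(k)},Z)$.

Put $m_d=\bar\sigma_I^{U_d}$. By the first property, $m_0,\dots,m_D$ is a martingale for the $\sigma$-fields generated by $(g,I,U_d)$. Also, given $g$, the pair $(I,U_d)$ is uniform on $[N]\times[k]^d$. With (5.3), this gives

$$
q_d-\lambda\le\mathbb Em_d^2\le1,\qquad 
\mathbb E\max_{\mathcal Q}\mathcal G_N=\mathbb E\big[m_D\,(h+g_I^{U_D})\big]. \tag{5.4}
$$

By the second property and (4.1),

$$
\|g_I^{U_D}-W_{s_D}\|_{L^2}\le\omega_k\sum_{d=1}^D\sqrt{s_d-s_{d-1}}\le\sqrt{\kappa D}\,\omega_k .
$$

Hence, by Cauchy–Schwarz,

$$
\mathbb E\max_{\mathcal Q}\mathcal G_N\le\mathbb E\big[m_D(h+W_{s_D})\big]+\sqrt{\kappa D}\,\omega_k. \tag{5.5}
$$

**The martingale.** Use $V$ to round $m_D$ to a variable $S$, as follows.

- In the Ising case, $S=\pm1$ with probabilities $(1\pm m_D)/2$.
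- In the spherical case, $S=m_D\pm(1-\mathbb Em_D^2)^{1/2}$ with equal probabilities.

In both cases $\mathbb E[S\mid g,I,Z',W]=m_D$ and $\mathbb ES^2=1$. Define the bounded martingale

$$
M_t=\begin{cases}m_0,&0\le t<q_0,\\ m_d,&q_d\le t<q_{d+1},\quad 0\le d<D,\\ S,&q_D\le t\le1.\end{cases}
$$

The variable $m_d$ is $\mathcal F_{s_d}$-measurable, and $S$ is $\mathcal F_{s_D}$-measurable. Since $s_0=0$ and $s_d\le\xi'(q_d)$, condition 1 of Definition 5.1 holds. Condition 2, with $\delta=D^{-1}+\lambda$, follows from (5.4), (3.1) and $\mathbb ES^2=1$. Condition 3 holds by the choice of $S$.

Finally, $W_{\xi'(1)}-W_{s_D}$ is centered and independent of $\mathcal F_{s_D}$. Therefore

$$
\mathbb E\big[M_1(h+W_{\xi'(1)})\big]=\mathbb E\big[S(h+W_{s_D})\big]=\mathbb E\big[m_D(h+W_{s_D})\big].
$$

The lemma now follows from (5.5). ∎

### 5.4 Proof of the Branching OGP

*Proof of Proposition 3.2.* By Subsection 5.1, we can choose a step function $\zeta$, and in the spherical case a number $B$, with $\mathsf P\le\mathsf{ALG}+\varepsilon/8$. Let $J=\int_0^1\xi''\zeta$. For $K\lambda\le1$, Lemmas 4.1, 5.3 and 5.2 give

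$$
\mathbb E\max_{\mathcal Q}\mathcal H_N\le\mathsf P+\frac J{2D}+\sqrt{\kappa D}\,\omega_k+\left(\frac{J\lambda}2+2\sqrt{\kappa K\lambda}\right).
$$

Choose $D$, then $k$ using (5.2), then $\lambda\le1/K$, so that each of the three error terms is at most $\varepsilon/8$. These choices depend only on $\xi,h,\varepsilon$. ∎

This completes the proof of Theorem 2.

**Remark 5.4.** Evenness was used only through the convexity of $\xi$ on $[-1,1]$, in Lemma 4.1. The same proof therefore allows odd degrees $p\ge3$ whenever $\xi$ remains convex there.

## 6 Overlap Concentration of Lipschitz Algorithms

*Proof of Theorem 1.* Let $\mathcal A$ be $\tau$-Lipschitz. Each map $(\mathbf G^0,\mathbf G^1,\mathbf G^2)\mapsto\sqrt p\,\mathbf G^0+\sqrt{1-p}\,\mathbf G^i$ is $1$-Lipschitz, and the outputs of $\mathcal A$ have norm at most $\sqrt N$. So $R(\mathcal A(H_N^1),\mathcal A(H_N^2))$ is a bounded, $(2\tau/\sqrt N)$-Lipschitz function of i.i.d. standard Gaussians.

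Apply Gaussian concentration to its conditional expectation given the first $n$ of these Gaussians, and let $n\to\infty$ using martingale convergence. This shows that $\mathcal A$ is $(\lambda,2e^{-\lambda^2N/(8\tau^2)})$ overlap concentrated for every $\lambda>0$. Now apply Theorem 2 for large $N$, and decrease $c$. ∎

## References

[AC15] A. Auffinger and W.-K. Chen. The Parisi formula has a unique minimizer. *Comm. Math. Phys.* 335, 2015.

[AC17] A. Auffinger and W.-K. Chen. Parisi formula for the ground state energy in the mixed $p$-spin model. *Ann. Probab.* 45, 2017.

[AMS21] A. El Alaoui, A. Montanari, and M. Sellke. Optimization of mean-field spin glasses. *Ann. Probab.* 49, 2021.

[AT07] R. J. Adler and J. E. Taylor. *Random Fields and Geometry.* Springer, 2007.

[CGKLM26] H.-B. Chen, A. Guionnet, J. Ko, B. Lacroix-A-Chez-Toine, and J.-C. Mourrat. One-sided large deviations for the ground-state energy of spin glasses. arXiv:2603.06368.

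[GS14] D. Gamarnik and M. Sudan. Limits of local algorithms over sparse random graphs. *Proc. ITCS*, 2014.

[Gue01] F. Guerra. Sum rules for the free energy in the mean field spin glass model. *Fields Inst. Commun.* 30, 2001.

[Gue03] F. Guerra. Broken replica symmetry bounds in the mean field spin glass model. *Comm. Math. Phys.* 233, 2003.

[HS21] B. Huang and M. Sellke. Tight Lipschitz hardness for optimizing mean field spin glasses. arXiv:2110.07847.

[HS23] B. Huang and M. Sellke. Algorithmic threshold for multi-species spherical spin glasses. arXiv:2303.12172.

[HSS26] B. Huang, M. Sellke, and N. Sun. Algorithmic threshold for high-dimensional projection pursuit I: general theory. arXiv:2608.29416.

[JT16] A. Jagannath and I. Tobasco. A dynamic programming approach to the Parisi functional. *Proc. Amer. Math. Soc.* 144, 2016.

[Led01] M. Ledoux. *The Concentration of Measure Phenomenon.* American Mathematical Society, 2001.

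[Mon19] A. Montanari. Optimization of the Sherrington–Kirkpatrick Hamiltonian. *Proc. FOCS*, 2019.

[Mou23] J.-C. Mourrat. Un-inverting the Parisi formula. arXiv:2308.10715.

[Mou25] J.-C. Mourrat. Spin glasses and the Parisi formula. arXiv:2510.01054.

[MS26] A. Montanari and E. Subag. Tight Lipschitz hardness for solving random polynomial equations. arXiv:2611.28390.

[PT07] D. Panchenko and M. Talagrand. On the overlap in the multiple spherical SK models. *Ann. Probab.* 35, 2007.

[Sel24] M. Sellke. Optimizing mean field spin glasses with external field. *Electron. J. Probab.* 29, 2024.

[Sub18] E. Subag. Free energy landscapes in spherical spin glasses. arXiv:1804.10576.
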